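\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cof}{cof}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbR}{\mathbb R}
\newcommand{\rs}{\restriction}
\newcommand{\e}{\varepsilon}

\title{Corson reflections and Eberlein non-reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corson compactness reflects in continuous images of weight $\aleph_1$ if and only if the Fodor-type Reflection Principle holds. Eberlein compactness never does: in ZFC there is a Corson compactum which is not Gul'ko, although its continuous images of weight at most $\aleph_1$ are uniform Eberlein. If no cardinal up to the continuum is weakly Mahlo, then Eberlein compactness reflects in images of weight less than $\kappa$ exactly when $\kappa$ is $\omega_1$-strongly compact.
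\end{abstract}

\maketitle

This paper continues the work of Farah and Magidor \cite{FM}. We borrow from it the \cstar-algebraic setting and the notion of a splitting model, which goes back to Bandlow \cite{Ba} (see also \cite{Ku}). Our counterexamples are built from the ladder spaces of \cite{MP} and from a graph introduced by Erd\H os and Hajnal \cite{EH}.

All spaces are Hausdorff. A compactum is \emph{Corson} if it embeds into some $\bbR^J$ so that each of its points has only countably many nonzero coordinates. It is \emph{Eberlein} (\emph{uniform Eberlein}) if it is homeomorphic to a weakly compact subset of a Banach space (of a Hilbert space). It is \emph{Gul'ko} if its space of continuous real functions is a Lindel\"of $\Sigma$-space in the pointwise topology. One has (see \cite{Ne})
\[
\text{uniform Eberlein}\Rightarrow\text{Eberlein}\Rightarrow\text{Gul'ko}\Rightarrow\text{Corson}.
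\]
A property \emph{reflects below $\kappa$} if a compactum has it whenever all of its continuous images of weight less than $\kappa$ do.

Tkachenko and Tkachuk \cite{TT} asked whether Corson and Eberlein compactness reflect below $\aleph_2$. Magidor and Plebanek \cite{MP} obtained a counterexample to both from a non-reflecting stationary subset of $\omega_2$ consisting of ordinals of countable cofinality. By \cite[Theorem~1]{FM}, Corson compactness does reflect below $\aleph_2$ under Martin's Maximum, and also after a supercompact cardinal is Levy-collapsed to $\aleph_2$. The Eberlein case was left open in \cite[\S5]{FM}.

Our first result identifies the exact hypothesis needed in \cite[Theorem~1]{FM}. It is the Fodor-type Reflection Principle (FRP) of \cite{FJSSU}, stated in \S\ref{S.T1}.

\begin{theorem}\label{T.1}
The following are equivalent.
\begin{enumerate}
\item FRP.
\item Corson compactness reflects below $\aleph_2$.
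\item Every compactum whose continuous images of weight at most $\aleph_1$ are uniform Eberlein is Corson.
\end{enumerate}
\end{theorem}

FRP follows from the stationary reflection principle used in \cite{FM}. It is also preserved by ccc forcing, and therefore puts no bound on the continuum (both facts are in \cite{FJSSU}). The second result, proved in ZFC, settles the Eberlein case and shows that none of the three smaller classes reflects.

\begin{theorem}\label{T.2}
There is a Corson compactum of weight at most $\max(\aleph_2,2^{\aleph_0})$ which is not Gul'ko, and all of whose continuous images of weight at most $\aleph_1$ are uniform Eberlein.
\end{theorem}

In both models of \cite{FM} this space has the least possible weight, $\aleph_2$. The third result determines how far the failure extends. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} \cite{BM} if for every set $J$ there is a countably complete ultrafilter on $[J]^{<\kappa}$ which is \emph{fine}, that is, contains $\{a: s\in a\}$ for every $s\in J$.

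\begin{theorem}\label{T.3}
Suppose that $\kappa$ is an uncountable cardinal and that there is no weakly Mahlo cardinal $\leq\min(\kappa,2^{\aleph_0})$. Then the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact.
\item Eberlein compactness reflects below $\kappa$.
\item Every compactum whose continuous images of weight less than $\kappa$ are uniform Eberlein is Gul'ko.
\item A graph is countably chromatic whenever its subgraphs of cardinality less than $\kappa$ are.
\end{enumerate}
\end{theorem}

In particular, ZFC refutes (2)--(4) for every uncountable $\kappa$ below the first weakly Mahlo cardinal. The assumption on the continuum cannot be omitted (Example~\ref{Ex.random}). Earlier work on (4) is discussed in \S\ref{S.Concluding}.

\section{\cstar-algebras and compacta}

\subsection{Background on \cstar-algebras}\label{S.Background}
Let $X$ be a compactum and $C=C(X)$. For $F\subseteq C$, let $C_F$ be the unital \cstar-subalgebra generated by $F$, and let $X_F$ be its spectrum. Thus $X_F$ is the image of $X$ under $x\mapsto(a(x):a\in F)$, and its weight is at most $|F|+\aleph_0$. By the Stone--Weierstrass theorem, $C_F$ consists of the continuous functions that are constant on the fibres of this map.

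Every element of $C_F$ belongs to $C_{F_0}$ for a countable $F_0\subseteq F$. Hence, if $G\subseteq C$ separates the points of $X$ and $\mu$ is infinite, every continuous image of $X$ of weight at most $\mu$ is a continuous image of $X_F$ for some $F\subseteq G$ with $|F|\leq\mu$.

A family $\cA\subseteq C$ is \emph{point-countable} if $\{a\in\cA:a(x)\neq0\}$ is countable for every $x\in X$. The space $X_F$ is Corson if and only if $C_F=C_\cA$ for a point-countable $\cA$. Given $x\in X$, we can make all members of such an $\cA$ vanish at $x$ by subtracting constants from countably many of them.

\subsection{Corson and Eberlein compacta}\label{S.Facts}
A bounded subset $Z$ of a real Banach space $E$ \emph{$\e$-interchanges limits} if
\[
|\lim_j\lim_k\psi_k(u_j)-\lim_k\lim_j\psi_k(u_j)|\leq\e
\]
whenever $u_j\in Z$, the $\psi_k$ are in the unit ball of $E^*$, and all these limits exist. We use the following known facts.
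\begin{enumerate}
\item[(K1)] The classes of Corson, Eberlein and uniform Eberlein compacta are closed under continuous images (\cite{MR}, \cite{BRW}).
\item[(K2)] Corson compacta have countable tightness. A compactum of uncountable tightness has a continuous image of weight $\aleph_1$ and uncountable tightness (\cite[Theorem~2.11]{Tk}).
\item[(K3)] A compactum $X$ is Eberlein if and only if for every $\e>0$ the unit ball of $C(X,\bbR)$ is a countable union of sets that $\e$-interchange limits. Indeed, both conditions say that $C(X,\bbR)$ is a subspace of a weakly compactly generated space, the first by \cite{AL} and \cite{BRW}, and the second by \cite{FMZ} and \cite{FHMZ}.
\end{enumerate}

\subsection{Spaces of cliques}\label{S.Cliques}
Fix a proper filter $\cF$ on a set $I$. A subset of $I$ is \emph{null} if its complement is in $\cF$. Two functions $x,y\in\omega^I$ are \emph{adjacent} if $\{i:x(i)=y(i)\}$ is null. For the filter of cobounded subsets of $\omega_2$ this is the graph of Erd\H os and Hajnal.

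For $\Gamma\subseteq\omega^I$ let $K(\Gamma)$ be the set of all cliques included in $\Gamma$. It is a closed subspace of $2^\Gamma$, and an adequate compactum in the sense of Talagrand \cite{Ta}. Let $e_y\in C(K(\Gamma))$ be the coordinate function of $y\in\Gamma$.

\begin{lemma}\label{L.small}
If $\Gamma$ is countably chromatic then $K(\Gamma)$ is uniform Eberlein.

Suppose that $\kappa$ is uncountable and that any fewer than $\kappa$ members of $\cF$ have a common point. Then every subset of $\omega^I$ of cardinality less than $\kappa$ is countably chromatic, and for every $\Gamma$ all continuous images of $K(\Gamma)$ of weight less than $\kappa$ are uniform Eberlein.
\end{lemma}

\begin{proof}
If $d\colon\Gamma\to\omega$ is a proper colouring, then $B\mapsto\sum_{y\in B}2^{-d(y)}\delta_y$ maps $K(\Gamma)$ into a ball of $\ell_2(\Gamma)$. This map is injective and coordinatewise continuous, hence weakly continuous.

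If $|A|<\kappa$, there is $i\in I$ such that $x(i)\neq y(i)$ for all adjacent $x,y\in A$. Evaluation at $i$ is a proper colouring of $A$. By \S\ref{S.Background}, a continuous image of $K(\Gamma)$ of weight less than $\kappa$ is a continuous image of $K(A)$ for such an $A\subseteq\Gamma$, and (K1) applies.
\end{proof}

The next lemma is a form of a standard property of Gul'ko compacta (see \cite{Ta}, \cite{So}).

\begin{lemma}\label{L.Gulko}
If $K(\Gamma)$ is Gul'ko, then there is $\varphi\colon\Gamma\to2^\omega$ such that no injective sequence $(y_j)$ enumerating a clique has $\lim_j\varphi(y_j)\in\varphi[\Gamma]$.
\end{lemma}

\begin{proof}
Give $E=\{e_y:y\in\Gamma\}\cup\{0\}$ the pointwise topology. An accumulation point of $E$ in $C_p(K(\Gamma))$ vanishes on the finite cliques, which are dense, and so it equals $0$. Thus $E$ is closed, hence a Lindel\"of $\Sigma$-space. This means that there are a cover of $E$ by compact sets and sets $N_k\subseteq E$, $k<\omega$, such that for every $Q$ in the cover and every open $W\supseteq Q$ some $k$ satisfies $Q\subseteq N_k\subseteq W$. Let $\varphi(y)(k)=1$ if and only if $e_y\in N_k$.

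Suppose that $A=\{y_j:j<\omega\}$ is a clique and $y\in\Gamma$. The set $D=\{e_{y_j}:j<\omega\}=\{u\in E:u(A)=1\}$ is closed and discrete. Take $Q$ in the cover with $e_y\in Q$. Then $D\cap Q$ is finite and $D\setminus Q$ is closed, so some $N_k$ contains $e_y$ and has finite intersection with $D$. Hence $\varphi(y_j)$ does not converge to $\varphi(y)$.
\end{proof}

Fix a bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$. For $x\in\omega^I$ and $g\in\omega^\omega$ let
\[
x^g(i)=\langle x(i),g(x(i))\rangle.
\]
The following lemma lets us deal with only finitely many values of each function. Its proof is a Baire category argument in the Hechler topology.

\begin{lemma}\label{L.Phi}
Suppose that $K(\Gamma)$ is Gul'ko and that $x^g\in\Gamma$ for all $x\in\Gamma$ and $g\in\omega^\omega$. Then there is $\Phi\colon\Gamma\to\omega^\omega$ such that no $x$ and $x_j$, $j<\omega$, in $\Gamma$ satisfy both of the following.
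\begin{enumerate}
\item $\Phi(x_j)\rs j=\Phi(x)\rs j$ for all $j$.
\item $\{i: x_j(i)=x_k(i)<j\}$ is null for all $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be as in Lemma~\ref{L.Gulko} and fix $x\in\Gamma$. A pair $(s,t)\in\omega^n\times2^n$ is \emph{$x$-good} if for every $h\in\omega^\omega$ there is $g\supseteq s$ such that $g(m)>h(m)$ for all $m\geq n$ and $\varphi(x^g)\supseteq t$. For each pair that is not $x$-good fix a counterexample $h_{s,t}$. Define $g_x$ by recursion so that $g_x(m)>h_{g_x\rs n,t}(m)$ whenever $n\leq m$, $t\in2^n$, and $(g_x\rs n,t)$ is not $x$-good. Let $z_x=\varphi(x^{g_x})$. Then $(g_x\rs n,z_x\rs n)$ is $x$-good for every $n$, since otherwise $g_x$ would contradict the choice of the counterexample. Put $\Phi(x)(m)=\langle g_x(m),z_x(m)\rangle$.

Suppose that (1) and (2) hold. By (1), the pair $(g_x\rs j,z_x\rs j)$ is $x_j$-good. Recursively choose $g_j\supseteq g_x\rs j$ which exceeds $g_x,g_0,\dots,g_{j-1}$ at every $m\geq j$ and such that $y_j=x_j^{g_j}$ satisfies $\varphi(y_j)\supseteq z_x\rs j$.

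Let $j<k$. If $m\geq k$ then $g_k(m)>g_j(m)$, and if $j\leq m<k$ then $g_k(m)=g_x(m)<g_j(m)$. Hence $y_j(i)=y_k(i)$ implies $x_j(i)=x_k(i)<j$. By (2) the $y_j$ are pairwise adjacent, and in particular distinct. But $\varphi(y_j)\to z_x\in\varphi[\Gamma]$, contrary to the choice of $\varphi$.
\end{proof}

\section{Elementary submodels}

Throughout, $\theta$ is a sufficiently large regular cardinal.

\subsection{Splitting models}
Let $X$ be a compactum, $C=C(X)$, and $X\in M\prec H_\theta$. We abbreviate $C_{M\cap C}$ and $X_{M\cap C}$ to $C_M$ and $X_M$. As in \cite{FM}, $M$ \emph{splits} $X$ if $M\cap C$ separates the points of $\overline{M\cap X}$.

\begin{lemma}\label{L.retract}
For every $x\in X$ there is $x'\in\overline{M\cap X}$ such that $a(x')=a(x)$ for all $a\in C_M$. If $M$ splits $X$, then $r_M(x)=x'$ defines a continuous retraction onto $\overline{M\cap X}$, and $a\circ r_M\in C_M$ for all $a\in C$.
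\end{lemma}

\begin{proof}
Let $q\colon X\to X_M$ be the quotient map. The space $X_M$ has a base of open sets whose preimages belong to $M$. By elementarity, $q[M\cap X]$ is dense, so $q$ maps $\overline{M\cap X}$ onto $X_M$. If $M$ splits $X$, this restriction of $q$ is a homeomorphism, and $r_M$ is the composition of $q$ with its inverse.
\end{proof}

\begin{lemma}\label{L.local}
Suppose that $F\subseteq C$, $F\in M$, and $X_F$ is Corson. If two points of $\overline{M\cap X}$ are separated by $F$, then they are separated by $M\cap C$.
\end{lemma}

\begin{proof}
Take a point-countable $\cA\in M$ with $C_\cA=C_F$. For $z\in M\cap X$ the countable set $\{a\in\cA:a(z)\neq0\}$ is included in $M$. Hence the members of $\cA\setminus M$ vanish on $\overline{M\cap X}$, and the two points are separated by a member of $\cA\cap M$.
\end{proof}

The next lemma is a variant of the recursive construction in \cite[\S3]{FM}.

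\begin{lemma}\label{L.chain}
Suppose that $X$ has countable tightness, $\mu$ is a limit ordinal, and $M_\alpha$, $\alpha\leq\mu$, is a continuous increasing chain of elementary submodels of $H_\theta$ containing $X$. Suppose that $C_{M_\mu}=C$, and that for every $\alpha<\mu$ the model $M_\alpha$ splits $X$ and $X_{M_\alpha}$ is Corson. Then $X$ is Corson.
\end{lemma}

\begin{proof}
Write $C_\alpha=C_{M_\alpha}$, $r_\alpha=r_{M_\alpha}$ and $Y_\alpha=\overline{M_\alpha\cap X}$. For $\alpha<\mu$ let
\[
D_\alpha=\{a-a\circ r_\alpha:a\in C_{\alpha+1}\}\subseteq C_{\alpha+1}.
\]
By (K1), $X_{D_\alpha}$ is Corson, so $C_{D_\alpha}$ has a point-countable set of generators $\cA_\alpha$. The members of $C_{D_\alpha}$ are constant on $Y_\alpha$, so we may assume that the members of $\cA_\alpha$ vanish on $Y_\alpha$. Let $\cA'$ be a point-countable set of generators of $C_0$. Since $a\circ r_\alpha\in C_\alpha$, induction shows that $\cA'\cup\bigcup_{\beta<\alpha}\cA_\beta$ generates $C_\alpha$ for every $\alpha\leq\mu$.

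It remains to check that $\bigcup_{\alpha<\mu}\cA_\alpha$ is point-countable. If it is not, there is $x\in X$ such that for uncountably many $\alpha$ some member of $\cA_\alpha$ is nonzero at $x$. Let $\gamma\leq\mu$ be the supremum of the first $\omega_1$ such $\alpha$. By Lemma~\ref{L.retract}, some $x'\in Y_\gamma$ agrees with $x$ on $C_\gamma$. By countable tightness, $x'\in Y_\beta$ for some $\beta<\gamma$. If $\beta\leq\alpha<\gamma$, then the members of $\cA_\alpha$ belong to $C_\gamma$ and vanish at $x'$, hence at $x$. This contradicts the choice of $\gamma$.
\end{proof}

\subsection{Adding a point to a countable model}\label{S.Models}
This subsection is used only for Theorems~\ref{T.2} and~\ref{T.3}. Fix a set $I$ and an uncountable cardinal $\lambda$ such that \emph{no cardinal $\leq\lambda$ is weakly Mahlo}. Thus every uncountable regular $\nu\leq\lambda$ has a club subset containing no regular cardinals. Fix also $H\prec H_\theta$ with the following properties.
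\begin{enumerate}
\item[(H1)] $H^\omega\subseteq H$ and $\lambda\cup\{\lambda,I\}\subseteq H$.
\item[(H2)] Every uncountable $Y\subseteq\lambda$ with $|Y|<\lambda$ is included in a member of $H$ of the same cardinality.
\end{enumerate}
One may always take $H=H_\theta$. A smaller $H$ is needed only to bound the weight in Theorem~\ref{T.2}.

Choose $c\colon\lambda\times\lambda\to\lambda$ in $H$ such that for every limit ordinal $\xi$ the map $c(\xi,\cdot)\rs\cof(\xi)$ is increasing, continuous and cofinal in $\xi$, and $c(\xi,\eta)=\xi$ for $\eta\geq\cof(\xi)$. In this subsection and in Proposition~\ref{P.main}, a \emph{model} is a countable $M\prec H$ containing $I$, $\lambda$ and $c$. The models form a club in $[H]^{\aleph_0}$, and each of them is an element of $H$. For a model $M$ fix an enumeration $M=\{a^M_l:l<\omega\}$, and let
\[
\chi_M(\nu)=\sup(M\cap\nu),\qquad M[i]=\{f(i):f\in M\cap\lambda^I\}\quad(i\in I).
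\]

\begin{lemma}\label{L.accumulation}
Suppose that $S$ is a stationary set of models and $\Psi\colon S\to\omega^\omega$. Then there is $M^*\in S$ such that for every $n$ the set
\[
\{M\in S:\Psi(M)\rs n=\Psi(M^*)\rs n\text{ and }a^M_l=a^{M^*}_l\text{ for all }l<n\}
\]
is stationary.
\end{lemma}

\begin{proof}
Otherwise choose for each $M\in S$ an $n$ for which it fails. The pair $(\Psi(M)\rs n,(a^M_l:l<n))$ belongs to $M$. By pressing down it is constant on a stationary set, a contradiction.
\end{proof}

The next argument is related to Solovay's proof that real-valued measurable cardinals are weakly Mahlo \cite{Sol}.

\begin{lemma}\label{L.witness}
Suppose that $M$ is a model and $M[i]\not\subseteq M$. Let
\[
\xi=\min(M[i]\setminus M),\qquad\nu=\min(M\cap(\xi,\lambda]),\qquad\sigma=\cof(\xi).
\]
Then $\nu$ is an uncountable regular cardinal, $\sigma$ is infinite, $\sigma\in M\cap\nu$, and
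\[
\chi_M(\nu)=c(\xi,\chi_M(\sigma)).
\]
In particular, if $\xi<\omega_1$ then $\nu=\omega_1$ and $\xi=\chi_M(\omega_1)$.
\end{lemma}

\begin{proof}
We have $M\cap\nu=M\cap\xi$. By the minimality of $\xi$,
\begin{equation}\label{E.closed}
\text{if $u\in M\cap\lambda^\lambda$ and $u(\xi)<\xi$, then $u(\xi)\in M$.}
\end{equation}
It follows that $\xi$ and $\nu$ are limit ordinals. Suppose $\cof(\nu)<\nu$, so that $\cof(\nu)<\xi$. Take a cofinal $d\colon\cof(\nu)\to\nu$ in $M$. The least $\eta$ with $d(\eta)\geq\xi$ is in $M$ by \eqref{E.closed}, and then $d(\eta)\in M\cap[\xi,\nu)$, which is impossible. So $\nu$ is regular, and $\nu>\xi\geq\omega$.

Let $D\in M$ be a club in $\nu$ containing no regular cardinals. If $\xi\notin D$, then $\sup(D\cap\xi)\in M$ by \eqref{E.closed}, and the next element of $D$ is in $M\cap(\xi,\nu)$. Hence $\xi\in D$. So $\sigma<\xi$, and $\sigma\in M$ by \eqref{E.closed}.

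By \eqref{E.closed} again, $c(\xi,\eta)\in M$ for $\eta\in M\cap\sigma$, and for $\beta\in M\cap\xi$ the least $\eta$ with $c(\xi,\eta)>\beta$ is in $M\cap\sigma$. Thus $\chi_M(\nu)=\sup_{\eta\in M\cap\sigma}c(\xi,\eta)$. This equals $c(\xi,\chi_M(\sigma))$, by continuity if $\sigma>\omega$, and because $c(\xi,\omega)=\xi$ if $\sigma=\omega$.
\end{proof}

In the situation of Lemma~\ref{L.witness}, a triple $(f,\nu,\sigma)$ with $f\in M\cap\lambda^I$ and $f(i)=\xi$ is called a \emph{witness for $M$ at $i$}. Every witness for $M$ is an element of $M$.

\begin{lemma}\label{L.separate}
Suppose that $S_j$, $j<\omega$, are stationary sets of models, and that $L_0\subseteq L_1\subseteq\cdots$ are finite sets of uncountable regular cardinals $\leq\lambda$ with $\omega_1\in L_0$. Then there are $M_j\in S_j$ such that the following is impossible for all $j<k$ and $i\in I$:
\begin{quote}
$(f,\nu,\sigma)$ and $(f',\nu',\sigma')$ are witnesses at $i$ for $M_j$ and $M_k$ respectively, $f\in M_k$, $\omega_1<\nu\leq\nu'$, and $\nu,\sigma\in L_j\cup\{\omega\}$.
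\end{quote}
\end{lemma}

\begin{proof}
Write $\prod L_j$ for the set of functions $b$ on $L_j$ with $b(\nu)<\nu$ for all $\nu$. For $\nu\in L_j\setminus\{\omega_1\}$ let $\nu^-$ be the predecessor of $\nu$ in $L_j$. By recursion on $j$ we find $S_j'\subseteq S_j$, $\beta_j\in\prod L_j$, and injections $\pi_{j,\nu}\colon\nu^-\to\nu$ in $H$ with the following properties.
\begin{enumerate}
\item[(a)] Every $M\in S_j'$ contains $L_j$ and all $\beta_n$ and $\pi_{n,\nu}$ with $n<j$.
\item[(b)] $\chi_M(\nu)<\beta_j(\nu)$ for all $M\in S_j'$ and $\nu\in L_j$.
\item[(c)] For every $b\in\prod L_j$ there is $M\in S_j'$ such that for all $\nu\in L_j\setminus\{\omega_1\}$ we have $\chi_M(\nu)=\pi_{j,\nu}(\zeta)$ for some $\zeta\geq b(\nu^-)$.
\end{enumerate}

Let $L_j=\{\nu_0<\dots<\nu_r\}$. Let $P$ be the set of sequences $(\chi_M(\nu_t):t\leq r)$, where $M\in S_j$ is as in (a). Then $P$ is cofinal in $\prod_{t\leq r}\nu_t$. Call a sequence $q$ of length $t\leq r+1$ \emph{large} if $\{p:q^\frown p\in P\}$ is cofinal in $\prod_{t\leq u\leq r}\nu_u$. So the empty sequence is large, and the large sequences of length $r+1$ are the elements of $P$.

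If $q$ is large and has length $t\leq r$, then $q^\frown\alpha$ is large for unboundedly many $\alpha<\nu_t$. Otherwise, for every sufficiently big $\alpha$ choose an element of $\prod_{t<u\leq r}\nu_u$ not dominated by any $p$ with $q^\frown\alpha^\frown p\in P$. These $\nu_t$ elements have a common upper bound in the product, and this contradicts the largeness of $q$.

We can therefore build a tree of large sequences in which the root has one immediate successor, and every node of length $t$, $1\leq t\leq r$, has exactly $\nu_{t-1}$ of them. Let $Y_t\subseteq\nu_t$ be the set of last entries of the nodes of length $t+1$. Then $|Y_0|=1$ and $|Y_t|=\nu_{t-1}$ for $t\geq1$. Choose $\beta_j(\nu_t)<\nu_t$ above all elements of $Y_t$. For $t\geq1$ use (H2) to choose an injection $\pi_{j,\nu_t}\in H$ whose range includes $Y_t$. Let $S_j'$ consist of the $M\in S_j$ as in (a) that give rise to a maximal node of the tree. Then (a) and (b) hold. For (c), climb the tree, and at a node of length $t\geq1$ pick a successor whose last entry is outside $\pi_{j,\nu_t}[b(\nu_{t-1})]$, a set of cardinality less than $\nu_{t-1}$.

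After the recursion is complete, let $b_j(\rho)=\sup_{k>j}\beta_k(\rho)<\rho$ for $\rho\in L_j$. Choose $M_j\in S_j'$ by applying (c) to $b_j$.

Suppose that the forbidden situation occurs. Let $\rho$ be the predecessor of $\nu$ in $L_j$ and let $\pi=\pi_{j,\nu}$. Define $h$ on $I$ by
\[
h(i')=\sup\{\zeta+1:\zeta<\rho\text{ and }\pi(\zeta)=c(f(i'),\eta)\text{ for some }\eta<\beta_j(\rho)\}.
\]
Since $\pi$ is injective and $\rho$ is regular, the values of $h$ are less than $\rho$. We have $h\in M_k$ by (a) and because $f\in M_k$. Since $\rho\in M_k\cap\nu'$, we have $h(i)<\rho<f'(i)=\min(M_k[i]\setminus M_k)$. Therefore $h(i)\in M_k$, and
\[
h(i)\leq\chi_{M_k}(\rho)<\beta_k(\rho)\leq b_j(\rho).
\]
On the other hand $\sigma\leq\rho$, so $\chi_{M_j}(\sigma)<\beta_j(\rho)$ by (b). By Lemma~\ref{L.witness} and the choice of $M_j$,
\[
c(f(i),\chi_{M_j}(\sigma))=\chi_{M_j}(\nu)=\pi(\zeta)
\]
for some $\zeta\geq b_j(\rho)$. Hence $h(i)>b_j(\rho)$, a contradiction.
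\end{proof}

\section{Proof of Theorem~\ref{T.1}}\label{S.T1}

We use FRP in its formulation by filtrations (see \cite[\S2]{FJSSU}).
\begin{enumerate}
\item[(FRP)] Suppose that $\lambda\geq\aleph_2$ is regular, $S\subseteq\{\alpha<\lambda:\cof(\alpha)=\omega\}$ is stationary, and $g(\alpha)$ is a countable subset of $\alpha$ for $\alpha\in S$. Then there is a continuous increasing chain $Z_\zeta$, $\zeta<\omega_1$, of countable subsets of $\lambda$ with strictly increasing suprema such that
\[
\{\zeta:\sup Z_\zeta\in S\text{ and }g(\sup Z_\zeta)\subseteq Z_\zeta\}
\]
is stationary in $\omega_1$.
\end{enumerate}
In \cite{FJSSU} the set $g(\alpha)$ may also contain ordinals $\geq\alpha$, the displayed condition refers to $g(\alpha)\cap\alpha$, and each $Z_\zeta$ is closed under $g$. This makes no difference, since one can first restrict $S$ to closure points of $g$ and afterwards close the $Z_\zeta$ under $g$.

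\begin{prop}\label{P.FRP}
FRP implies that Corson compactness reflects below $\aleph_2$.
\end{prop}

\begin{proof}
Let $X$ be a counterexample of the least weight $\lambda$, and let $C=C(X)$. Then $\lambda\geq\aleph_2$, and by minimality every continuous image of $X$ of weight less than $\lambda$ is Corson. By (K2), $X$ has countable tightness.

Suppose first that $\lambda$ is singular, and let $\mu=\cof(\lambda)$. Take sets $F_\alpha\subseteq C$, $\alpha<\mu$, of cardinality less than $\lambda$, whose union separates the points of $X$. Build a continuous increasing chain $M_\alpha\prec H_\theta$, $\alpha\leq\mu$, such that $\{X\}\cup\{F_\beta:\beta<\mu\}\subseteq M_0$, and such that $F_\alpha\subseteq M_{\alpha+1}$ and $|M_\alpha|<\lambda$ for $\alpha<\mu$. Every $X_{F_\beta}$ is Corson, so every $M_\alpha$ splits $X$ by Lemma~\ref{L.local}. By Lemma~\ref{L.chain}, $X$ is Corson, a contradiction.

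Thus $\lambda$ is regular. Take a continuous increasing chain $M_\alpha\prec H_\theta$, $\alpha\leq\lambda$, with $X\in M_0$, $C_{M_\lambda}=C$, and $|M_\alpha|<\lambda$ for $\alpha<\lambda$. Let
\[
S=\{\alpha<\lambda:\cof(\alpha)=\omega\text{ and $M_\alpha$ does not split $X$}\}.
\]
This set is stationary. To see this, suppose that a club $D$ misses $S$, and let $\gamma<\lambda$ be a limit point of $D$. By countable tightness, any two points of $\overline{M_\gamma\cap X}$ lie in $\overline{M_\beta\cap X}$ for some $\beta\leq\gamma$ in $D$ of cofinality $\omega$. Hence $M_\gamma$ splits $X$. Lemma~\ref{L.chain}, applied to the chain indexed by the limit points of $D$, shows that $X$ is Corson, a contradiction.

For $\alpha\in S$ choose distinct $x_\alpha,y_\alpha\in\overline{M_\alpha\cap X}$ that are not separated by $C_{M_\alpha}$, and choose $b_\alpha\in M_\lambda\cap C$ that separates them. Enumerate $M_\lambda\cap X$ as $\{p_\eta:\eta<\lambda\}$. After intersecting $S$ with a club, every $\alpha\in S$ satisfies $M_\alpha\cap X\subseteq\{p_\eta:\eta<\alpha\}$ and $b_\beta\in M_\alpha$ for all $\beta\in S\cap\alpha$. By countable tightness, there is a countable $g(\alpha)\subseteq\alpha$ such that $x_\alpha$ and $y_\alpha$ are in the closure of $\{p_\eta:\eta\in g(\alpha)\}$.

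Let $(Z_\zeta)$ be given by FRP, let $\alpha(\zeta)=\sup Z_\zeta$, and let $T$ be the stationary set of $\zeta$ with $\alpha(\zeta)\in S$ and $g(\alpha(\zeta))\subseteq Z_\zeta$. Put $F=\{b_{\alpha(\zeta)}:\zeta\in T\}$. Then $X_F$ is Corson, so $C_F=C_\cA$ for a point-countable $\cA$.

For $\zeta\in T$ some $d_\zeta\in\cA$ separates $x_{\alpha(\zeta)}$ from $y_{\alpha(\zeta)}$. It is nonzero at one of them, hence at $p_{\eta(\zeta)}$ for some $\eta(\zeta)\in Z_\zeta$. By pressing down, $\eta(\zeta)$ is constant on a stationary set. Since $\cA$ is point-countable, $d_\zeta$ is equal to a fixed $d$ for uncountably many $\zeta$. But $d$ lies in the algebra generated by countably many members of $F$. So $d\in C_{M_{\alpha(\zeta)}}$ for all sufficiently large $\zeta\in T$, and for these $\zeta$ it does not separate $x_{\alpha(\zeta)}$ from $y_{\alpha(\zeta)}$. This is a contradiction.
\end{proof}

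The converse combines the space of \cite{MP} with the fact, due to Fuchino, Sakai, Soukup and Usuba \cite{FSSU}, that a failure of FRP produces a ladder system whose small parts can be made disjoint. We prove the version that we need.

\begin{prop}\label{P.notFRP}
If FRP fails, then some compactum is not Corson although all of its continuous images of weight at most $\aleph_1$ are uniform Eberlein.
\end{prop}

\begin{proof}
Let $\lambda,S,g$ be a counterexample to FRP. Enlarging $g(\alpha)$, we may assume that it is cofinal in $\alpha$. Let $s_\alpha\colon\omega\to g(\alpha)$ be onto and let $A_\alpha=\{s_\alpha\rs n:n<\omega\}$. The sets $A_\alpha\subseteq\lambda^{<\omega}$ are almost disjoint. Topologize the disjoint union of $\lambda^{<\omega}$ and $S$ so that the points of $\lambda^{<\omega}$ are isolated and each $A_\alpha\cup\{\alpha\}$ is an open convergent sequence with limit $\alpha$. Let $X$ be its one-point compactification, with $\infty$ the added point.

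Suppose that a point-countable $\cA\subseteq C(X)$ separates points. We may assume that its members vanish at $\infty$. For each $\alpha\in S$ some member of $\cA$ is nonzero at $\alpha$, hence also at some $t_\alpha\in A_\alpha\subseteq\alpha^{<\omega}$. By pressing down, $t_\alpha$ is constant on a stationary set. So a single $a\in\cA$ is nonzero at uncountably many points of $S$. This is impossible, because $a(\infty)=0$ and $S\cup\{\infty\}$ is the one-point compactification of a discrete space. Hence $X$ is not Corson.

\begin{claim}
If $S'\subseteq S$ and $|S'|\leq\aleph_1$, then the sets $A_\alpha$, $\alpha\in S'$, have pairwise disjoint cofinite subsets $A_\alpha'$.
\end{claim}

\begin{proof}
Take a continuous increasing chain $Z_\zeta$, $\zeta<\omega_1$, of countable subsets of $\lambda$ which covers $S'$, such that $Z_0=\emptyset$ and $g(\alpha)\subseteq Z_\zeta$ for $\alpha\in S'\cap Z_\zeta$. Let $T$ be the set of $\zeta$ for which some $\alpha_\zeta\in S'\setminus Z_\zeta$ satisfies $g(\alpha_\zeta)\subseteq Z_\zeta$.

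Suppose that $T$ is stationary. By pressing down, $\min((Z_\zeta\cup\{\lambda\})\setminus\alpha_\zeta)$ has a constant value $\beta$ on a stationary $T'\subseteq T$. For $\zeta\in T'$ we have $\sup(Z_\zeta\cap\beta)=\alpha_\zeta$ and $g(\alpha_\zeta)\subseteq Z_\zeta\cap\beta$. These suprema are not eventually constant, since $\alpha_\zeta\notin Z_\zeta$ and the chain covers $S'$. Hence the restriction of the chain $(Z_\zeta\cap\beta)$ to a club satisfies the conclusion of FRP for $S$ and $g$, a contradiction.

Passing to a club that contains $0$, we may therefore assume $T=\emptyset$. If $\alpha\in S'\cap Z_{\zeta+1}\setminus Z_\zeta$, then all but finitely many elements of $A_\alpha$ lie in $Z_{\zeta+1}^{<\omega}\setminus Z_\zeta^{<\omega}$. These layers are pairwise disjoint, and each of them corresponds to countably many $\alpha$. Countably many almost disjoint sets have pairwise disjoint cofinite subsets, and the claim follows.
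\end{proof}

The characteristic functions of the clopen sets $\{t\}$, $t\in\lambda^{<\omega}$, and $A_\alpha\cup\{\alpha\}$, $\alpha\in S$, separate the points of $X$. By \S\ref{S.Background} and the claim, a continuous image of $X$ of weight at most $\aleph_1$ is a continuous image of some $X_F$, where $F$ consists of the characteristic functions of singletons $\{t\}$ and of pairwise disjoint sets $A'_\alpha\cup\{\alpha\}$. Every point of $X_F\subseteq2^F$ has at most two nonzero coordinates. So $X_F$ is weakly compact in $\ell_2(F)$, and (K1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}]
Proposition~\ref{P.FRP} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is immediate, and Proposition~\ref{P.notFRP} gives (3)$\Rightarrow$(1).
\end{proof}

\section{Proofs of Theorems~\ref{T.2} and~\ref{T.3}}

Both theorems rest on the following proposition. By (H1), the set $\cP(I)\cap H$ in its statement is a $\sigma$-algebra.

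\begin{prop}\label{P.main}
Let $I$, $\lambda$ and $H$ be as in \S\ref{S.Models}, with $\min(|I|,2^{\aleph_0})\leq\lambda$. Let $\cF$ be a proper filter on $I$ and let $\Gamma=\omega^I\cap H$. If $K(\Gamma)$ is Gul'ko, then $\cP(I)\cap H$ has a countably complete ultrafilter that contains no null set.
\end{prop}

\begin{proof}
Suppose that there is no such ultrafilter. By (H1), Lemma~\ref{L.Phi} applies to $\Gamma$ and gives a function $\Phi$. We shall construct a sequence of the kind that $\Phi$ forbids. Each of its terms depends on two models $R\in M$.

\emph{Step 1: the functions $x_{R,M}$.} For a model $R$ and $i\in I$ let
\[
t_R(i)=\{A\in R\cap\cP(I):i\in A\}.
\]
The range of $t_R$ has cardinality at most $\min(|I|,2^{\aleph_0})\leq\lambda$. A model $M$ with $R\in M$ contains $t_R$ and an injection of its range into $\lambda$. Therefore $M[i]\subseteq M$ implies $t_R(i)\in M$. For such $R$ and $M$, define $x_{R,M}(i)$ by the first of the following cases that applies.
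\begin{enumerate}
\item[(0)] $R[i]\cap\omega_1\not\subseteq R$. Let $x_{R,M}(i)=3l$, where $l$ is least such that $a^R_l\in\lambda^I$ and $a^R_l(i)=\chi_R(\omega_1)$. Such an $l$ exists by Lemma~\ref{L.witness}.
\item[(1)] $M[i]\not\subseteq M$. Let $x_{R,M}(i)=3l+1$, where $l$ is least such that $a^M_l$ is a witness for $M$ at $i$.
\item[(2)] $M[i]\subseteq M$. Let $x_{R,M}(i)=3l+2$, where $l$ is least such that $a^M_l=t_R(i)$.
\end{enumerate}
The enumerations of $R$ and $M$ belong to $H$, and so $x_{R,M}\in\Gamma$.

\emph{Step 2: two applications of Lemma~\ref{L.accumulation}.} For each $R$, apply the lemma to the club of models $M$ with $R\in M$ and to the map $M\mapsto\Phi(x_{R,M})$. Call the resulting model $M(R)$, and write $x_R=x_{R,M(R)}$ and $b^R_l=a^{M(R)}_l$. Thus the sets
\[
S(R,n)=\{M: R\in M,\ \Phi(x_{R,M})\rs n=\Phi(x_R)\rs n,\text{ and }a^M_l=b^R_l\text{ for }l<n\}
\]
are stationary. Now apply the lemma to $R\mapsto\Phi(x_R)$. This gives $R^*$ such that the sets
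\[
T_n=\{R:\Phi(x_R)\rs n=\Phi(x_{R^*})\rs n\text{ and }a^R_l=a^{R^*}_l\text{ for }l<n\}
\]
are stationary. They decrease with $n$. So there is an ultrafilter $\cW$ on the set of models that contains every $T_n$ and every set $\{R:a\in R\}$, $a\in H$. Below, `almost all' refers to $\cW$.

\emph{Step 3: choosing the inner models.} Let $A_l(R)=\{i:t_R(i)=b^R_l\}$. Let $\nu_l(R)$ be the second coordinate of $b^R_l$ if $b^R_l$ is a triple whose second coordinate is an ordinal $\leq\lambda$, and let $\nu_l(R)=0$ otherwise. Say that $R'$ is \emph{$l$-above} $R$ if $A_l(R)\cap A_l(R')$ is null and $\nu_l(R)\leq\nu_l(R')$.

\begin{claim}
For every $l$ and almost all $R$, almost all $R'$ are $l$-above $R$.
\end{claim}

\begin{proof}
Let $\beta$ be the least ordinal such that $\nu_l(R)\leq\beta$ for almost all $R$. If $\nu_l(R)=\beta$ for almost all $R$, the requirement on $\nu_l$ is clear. Otherwise $\nu_l(R)<\beta$ for almost all $R$, and by the minimality of $\beta$ each such $R$ satisfies $\nu_l(R)<\nu_l(R')$ for almost all $R'$.

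For the other requirement, let
\[
U=\{A\in\cP(I)\cap H:A_l(R)\subseteq A\text{ for almost all }R\}.
\]
If $A\in R$, then $A_l(R)$ is included in $A$ or in $I\setminus A$. Hence $U$ contains one of any two complementary members of $\cP(I)\cap H$, and it is closed under finite intersections. If $U$ contains a null set, then $A_l(R)$ is null for almost all $R$ and we are done. If not, $U$ is an ultrafilter, and by our assumption it is not countably complete. So there is a partition $(B_m:m<\omega)\in H$ of $I$ with no $B_m$ in $U$. Almost all $R$ contain this partition, and for such $R$ we have $A_l(R)\subseteq B_m$ for some $m$. Since $I\setminus B_m\in U$, almost all $R'$ satisfy $A_l(R')\cap B_m=\emptyset$.
\end{proof}

Using the claim, recursively choose $R_j\in T_j$ such that for all $l<j$ almost all models are $l$-above $R_j$, and such that for all $j<k$
\begin{equation}\label{E.fast}
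R_j\in R_k,\qquad M(R_j)\in R_k,\qquad\text{$R_k$ is $l$-above $R_j$ for all $l<j$.}
\end{equation}
At each stage finitely many conditions are imposed on the next model, and each of them holds for almost all models.

\emph{Step 4: choosing the outer models.} Let $S_j$ be the stationary set of all $M\in S(R_j,j)$ that contain the sequence $(R_n:n<\omega)$. Let $L_j$ consist of $\omega_1$ and of all uncountable regular cardinals $\leq\lambda$ that are coordinates of a triple of the form $b^{R_n}_l$, $l<n\leq j$. Let $M_j\in S_j$ be given by Lemma~\ref{L.separate}, and put $x_j=x_{R_j,M_j}$. Then
\[
\Phi(x_j)\rs j=\Phi(x_{R_j})\rs j=\Phi(x_{R^*})\rs j.
\]

Fix $j<k$ and suppose that $x_j(i)=x_k(i)=3l+e<j$, where $e<3$. Then $l<j$, so $a^{M_j}_l=b^{R_j}_l$ and $a^{M_k}_l=b^{R_k}_l$.

Suppose $e=0$. The function $f=a^{R_j}_l=a^{R^*}_l=a^{R_k}_l$ satisfies $\chi_{R_j}(\omega_1)=f(i)=\chi_{R_k}(\omega_1)$. This is impossible, since $R_j\in R_k$.

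Suppose $e=1$. Then $b^{R_j}_l=(f,\nu,\sigma)$ and $b^{R_k}_l=(f',\nu',\sigma')$ are witnesses at $i$ for $M_j$ and $M_k$. By \eqref{E.fast}, $\nu\leq\nu'$ and $f\in R_k\subseteq M_j\cap M_k$. If $\nu>\omega_1$, this contradicts the conclusion of Lemma~\ref{L.separate}. If $\nu=\omega_1$, then since case (0) does not apply to $R_k$ at $i$,
\[
f(i)\in R_k[i]\cap\omega_1\subseteq R_k\subseteq M_j.
\]
But $f(i)\notin M_j$ by the definition of a witness.

Therefore $e=2$, and $i\in A_l(R_j)\cap A_l(R_k)$. We have shown that
\[
\{i:x_j(i)=x_k(i)<j\}\subseteq\bigcup_{l<j}\bigl(A_l(R_j)\cap A_l(R_k)\bigr),
\]
and this set is null by \eqref{E.fast}. So $x_{R^*}$ and $(x_j)$ contradict the choice of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.2}]
Let $I=\lambda=\omega_2$ and let $\cF$ be the filter of cobounded sets. Take $H\prec H_\theta$ of cardinality $\aleph_2^{\aleph_0}=\max(\aleph_2,2^{\aleph_0})$ that satisfies (H1). Then (H2) holds, since a subset of $\omega_2$ of cardinality $\aleph_1$ is included in an ordinal less than $\omega_2$. Let $K=K(\omega^I\cap H)$. Its weight is at most $|H|$. By Lemma~\ref{L.small} with $\kappa=\aleph_2$, its continuous images of weight at most $\aleph_1$ are uniform Eberlein. The same lemma shows that there is no clique of cardinality $\aleph_1$, so $K$ is Corson.

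Suppose that $K$ is Gul'ko. Proposition~\ref{P.main} gives a countably complete ultrafilter $U$ of $\cP(\omega_2)\cap H$ with no bounded members. We finish by Ulam's argument. Since $H$ contains an injection of $\omega_1$ into $2^\omega$, every function from $\omega_2$ to $\omega_1$ in $H$ is constant on a set in $U$. Take in $H$ a sequence of injections $u_\beta\colon\beta\to\omega_1$, $\beta<\omega_2$. For $\alpha<\omega_2$ let $f_\alpha(\beta)=u_\beta(\alpha)$ if $\beta>\alpha$, and $f_\alpha(\beta)=0$ otherwise. Then $f_\alpha\in H$, and two of these $\aleph_2$ functions have the same constant value modulo $U$. But any two of them agree only on a bounded set, a contradiction.
\end{proof}

We state the positive direction of Theorem~\ref{T.3} for measures, because this form is also needed in \S\ref{S.Remarks}.

\begin{prop}\label{P.measure}
Suppose that $\kappa$ is uncountable, and that for every set $J$ there is a countably additive probability measure $\mu$ on all subsets of $[J]^{<\kappa}$ such that $\mu\{a:s\in a\}=1$ for every $s\in J$. Then Eberlein compactness reflects below $\kappa$.
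\end{prop}

\begin{proof}
Suppose that all continuous images of $X$ of weight less than $\kappa$ are Eberlein. Let $J$ be the unit ball of $C(X,\bbR)$ and fix $\e>0$. For $a\in[J]^{<\kappa}$ the space $X_a$ is Eberlein. By (K3) we can write $a=\bigcup_na_n$, where each $a_n$ $\e$-interchanges limits in $C(X_a,\bbR)$, hence in $C(X,\bbR)$. By countable additivity, the sets
\[
J_{n,m}=\{u\in J:\mu\{a:u\in a_n\}>1/m\}
\]
cover $J$. If $(u_j)$ is a sequence in $J_{n,m}$, then the set of $a$ such that $u_j\in a_n$ for infinitely many $j$ has measure at least $1/m$. So a subsequence of $(u_j)$ lies in a single $a_n$. Iterated limits that exist are unchanged by passing to a subsequence. Therefore $J_{n,m}$ $\e$-interchanges limits, and $X$ is Eberlein by (K3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.3}]
Proposition~\ref{P.measure} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. The implication (1)$\Rightarrow$(4) is well known: choose a proper colouring $d_a\colon a\to\omega$ of each set $a$ of fewer than $\kappa$ vertices, and colour $v$ by the limit of $d_a(v)$ along a fine countably complete ultrafilter.

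Now assume (3) or (4). By Lemma~\ref{L.small}, the space $K(\omega^I)$ is Gul'ko for every filter $\cF$ on a set $I$ such that any fewer than $\kappa$ members of $\cF$ have a common point. We apply Proposition~\ref{P.main} with $H=H_\theta$.

Suppose that there is no weakly Mahlo cardinal $\leq\kappa$. Take $I=\lambda=\kappa^+$ with the filter of cobounded sets. We obtain a countably complete nonprincipal ultrafilter on $\kappa^+$, and therefore a measurable cardinal $\leq\kappa$. Measurable cardinals are weakly Mahlo, so this case cannot occur.

By the hypothesis of the theorem, there is then no weakly Mahlo cardinal $\leq2^{\aleph_0}$. Given a set $J$, take $\lambda=2^{\aleph_0}$ and $I=[J]^{<\kappa}$, and let $\cF$ be the filter generated by the sets $\{a:s\in a\}$, $s\in J$. A union of fewer than $\kappa$ finite subsets of $J$ belongs to $I$, so any fewer than $\kappa$ members of $\cF$ have a common point. We obtain a countably complete ultrafilter on $I$ that contains no null set, and which is therefore fine. This proves (1).
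\end{proof}

\section{Some remarks on the continuum}\label{S.Remarks}

The equivalence of (1) and (2) in Theorem~\ref{T.3} can fail when the continuum is large.

\begin{example}\label{Ex.random}
Let $\kappa$ be strongly compact, and force with the measure algebra that adds $\kappa$ random reals. In the extension $\kappa=2^{\aleph_0}$, so $\kappa$ is not $\omega_1$-strongly compact. By Solovay's construction \cite{Sol}, every countably complete ultrafilter of the ground model extends there to a countably additive probability measure on all subsets of its underlying set. Applied to the fine ultrafilters given by strong compactness, this yields the hypothesis of Proposition~\ref{P.measure}. Hence Eberlein compactness reflects below $2^{\aleph_0}$ in the extension.
\end{example}

Thus the situation resembles Ulam's dichotomy for real-valued measurable cardinals. In ZFC, if Eberlein compactness reflects below an uncountable $\kappa$, then either $\kappa$ is $\omega_1$-strongly compact or there is a weakly Mahlo cardinal $\leq\min(\kappa,2^{\aleph_0})$.

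\section{Concluding Remarks}\label{S.Concluding}

Erd\H os and Hajnal \cite{EH} proved that clause (4) of Theorem~\ref{T.3} fails for $\kappa<\beth_\omega$, and that under the Continuum Hypothesis their graph on $\omega^{\omega_2}$ is uncountably chromatic. Todorcevic \cite{To} proved the latter in ZFC. Further results on incompactness of the chromatic number are in \cite{Ko} and \cite{Sh}, the associated reflection cardinal is discussed in \cite{Fu}, and \cite{FH} characterizes large cardinals by compactness for list colourings. An uncountable chromatic number is not enough for our purposes, because the cliques of an uncountably chromatic graph may form an Eberlein compactum. A triangle-free graph is an example.

If $K$ is the space of Theorem~\ref{T.2}, then $C(K,\bbR)$ does not embed into a weakly compactly generated Banach space, although each of its subspaces of density at most $\aleph_1$ does. Consistent examples were given in \cite{MP}.

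Two questions remain open. The first is whether an example as in Theorem~\ref{T.2} can always be found in weight $\aleph_2$. The second is to characterize the cardinals below which Eberlein compactness reflects when there is a weakly Mahlo cardinal $\leq2^{\aleph_0}$. In particular, we do not know whether reflection below $\kappa$ implies that every $\kappa$-complete filter extends to a countably complete filter with a ccc quotient.

\end{document}
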